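# A short proof of the Berry–Esseen theorem for heavy-tailed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Berry–Esseen theorem of Basse-O'Connor, Podolskij and Thäle for functionals of heavy-tailed Lévy moving averages. The proof uses a finite-dimensional covariance identity, Stein's equation and one tail estimate. It needs no Malliavin calculus. The same two error terms control the Wasserstein and the Kolmogorov distance, which also improves the Kolmogorov rate whenever $2<\alpha\beta\le 4$.

## 1. Introduction

### Setting and result

Let $L$ be a two-sided Lévy process without Gaussian part, with Lévy measure $\nu$. Let $g$ be a measurable function vanishing on $(-\infty,0]$ for which the moving average

$$X_t=\int_{-\infty}^t g(t-s)\,dL_s$$

exists. Assume that for all $u>0$

$$\nu(|x|>u)\le K u^{-\beta},\qquad |g(u)|\le K\big(u^{\gamma}\mathbf 1_{\{u<1\}}+u^{-\alpha}\mathbf 1_{\{u\ge1\}}\big),\tag{1}$$

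where $0<\beta<2$, $\alpha\beta>2$ and $\gamma>-1/\beta$. Let $f\in C_b^2(\mathbb R)$, meaning that $f,f',f''$ are bounded and continuous. Put

$$V_n=\frac1{\sqrt n}\sum_{t=1}^n\big(f(X_t)-\mathbb Ef(X_1)\big),\qquad v_n=\sqrt{\operatorname{var}V_n}.$$

Let $Z$ be standard normal. The Wasserstein distance $d_W(W,Z)$ and the Kolmogorov distance $d_K(W,Z)$ are the suprema of $|\mathbb Eh(W)-\mathbb Eh(Z)|$ over 1-Lipschitz functions $h$ and over indicators $h=\mathbf 1_{(-\infty,q]}$, respectively.

**Theorem 1.** *The series $v^2=\sum_{j\in\mathbb Z}\operatorname{cov}(f(X_0),f(X_j))$ converges absolutely, and $v_n\to v\ge0$. If $v>0$, there is a constant $C$ such that for all $n\ge1$*

$$d_W(V_n/v_n,Z)+d_K(V_n/v_n,Z)\le Cr_n,\qquad
r_n=\begin{cases}n^{-1/2},&\alpha\beta>3,\\ n^{-1/2}\log(n+1),&\alpha\beta=3,\\ n^{(2-\alpha\beta)/2},&2<\alpha\beta<3.\end{cases}$$

*In particular, $V_n/v_n$ converges in distribution to $Z$.*

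### Previous results

Basse-O'Connor, Podolskij and Thäle [2, Theorem 1.1] assume that $\nu$ has a density bounded by $C|x|^{-1-\beta}$, which implies the first condition in (1). They prove the statements about the variance, the Wasserstein rate $r_n$, and the following Kolmogorov rates.

| Range | $d_K$ in [2] | $d_K$ in Theorem 1 |
|---|---|---|
| $\alpha\beta>4$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $\alpha\beta=4$ | $n^{-1/2}\log n$ | $n^{-1/2}$ |
| $3<\alpha\beta<4$ | $n^{(2-\alpha\beta)/4}$ | $n^{-1/2}$ |
| $\alpha\beta=3$ | $n^{-1/4}$ | $n^{-1/2}\log(n+1)$ |
| $2<\alpha\beta<3$ | $n^{(2-\alpha\beta)/4}$ | $n^{(2-\alpha\beta)/2}$ |

Thus Theorem 1 contains their theorem. (We write $\log(n+1)$ only to include $n=1$.)

Their proof refines the second-order Poincaré inequalities of Last, Peccati and Schulte [10], using Malliavin calculus on Poisson space. It then estimates seven error terms in eleven lemmas. Azmoodeh, Ljungdahl and Thäle [1] use the same method to obtain the rate $r_n$ for vectors, in a smooth metric.

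The general Poisson inequalities have since been streamlined by Lachièze-Rey, Peccati and Yang [9], Trauthwein [13], and Trauthwein and Yukich [14]. The shortest version [14, Theorem 2.1] still rests on Malliavin calculus. For a standardized functional it has five terms in the Kolmogorov distance, including an untruncated fourth moment of the difference operator, which is the kind of term that [2] had to truncate.

In another direction, Jirak [8] obtains the rate $n^{-1/2}$ in both distances for general functions of i.i.d. innovations. The natural bound on his $L^3$ dependence coefficient at lag $k$ is here $O(k^{-\alpha\beta/3})$, which meets his condition only for $\alpha\beta>9/2$. I know of no proof of the full theorem of [2] other than the original one.

### What is new

The proof below rests on two simplifications.

1. **One argument treats both distances** (Proposition 3). The increments of $V_n$ have deterministic bounds, so the Kolmogorov distance satisfies an inequality that can be solved for the distance itself. No additional error terms appear, and this gives the improved rates.
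2. **One function controls all the estimates** (Section 4). A periodization identity bounds the covariance series and both error terms by moments of a single function $S$, which does not depend on $n$. A tail bound for $S$ replaces the fourfold sums and the long case analysis of [2].

Chaos expansions, the Ornstein–Uhlenbeck operator, Skorohod integrals and fourth moments are not used.

Several ingredients are known, and are proved here in the form needed. The covariance identity is due to Houdré, Pérez-Abreu and Surgailis [7]. Applying a Poincaré inequality inside Stein's method is Chatterjee's idea [4]; see also [10]. The truncation of the Taylor remainder and the elementary bounds (7) appear in [2]. Smoothing combined with a recursive inequality is a classical device, used for example by Bolthausen [3], Chen and Röllin [6], and Schulte and Yukich [12].

### Quoted facts

We write $\|\cdot\|$ for the supremum norm and quote two standard facts.

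**(A) The law of a stochastic integral** [11, Proposition 2.6 and Theorem 2.7, applied to linear combinations]. The process $(X_t)$ is stationary. For finite $I\subset\mathbb Z$, the vector $(X_t)_{t\in I}$ is infinitely divisible without Gaussian part. Away from the origin, its Lévy measure is the image of $\lambda(ds,dx)=ds\,\nu(dx)$ under

$$(s,x)\mapsto\big(xg(t+s)\big)_{t\in I}.$$

Here we have replaced $s$ by $-s$.

**(B) Stein's equation** [5, Lemmas 2.4 and 2.5]. For Lipschitz $h$, the equation

$$\psi'(w)-w\psi(w)=h(w)-\mathbb Eh(Z)$$

has a bounded $C^1$ solution $\psi$ with the following properties.

- If $h$ is 1-Lipschitz, then $\|\psi'\|\le1$ and $\psi'$ is 2-Lipschitz.
- If $h$ is a *ramp of width* $\delta$, that is, $h=1$ on $(-\infty,q]$, $h=0$ on $[q+\delta,\infty)$ and $h$ is linear in between, then $\|\psi\|\le1$ and $\|\psi'\|\le1$.

## 2. The covariance identity

In Sections 2 and 3, $X$ is an infinitely divisible vector in $\mathbb R^d$ without Gaussian part, with characteristic function $e^{\Psi}$ and Lévy measure $\mu$. Write $D_yG(x)=G(x+y)-G(x)$.

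For $\tau\in[0,1]$, let $\mathbb E_\tau$ denote expectation for the pair

$$(X,X')=(Y+Y',\,Y+Y''),$$

where $Y,Y',Y''$ are independent with characteristic functions $e^{\tau\Psi}$, $e^{(1-\tau)\Psi}$, $e^{(1-\tau)\Psi}$. The law of the pair is weakly continuous in $\tau$, and both marginals always have the original law. The components are independent for $\tau=0$ and equal for $\tau=1$.

**Lemma 2** ([7]). *For bounded Lipschitz functions $G,H$ on $\mathbb R^d$,*

$$\operatorname{cov}(G(X),H(X))=\int_0^1\mathbb E_\tau\int D_yG(X)\,D_yH(X')\,\mu(dy)\,d\tau.\tag{2}$$

*In particular,*

$$|\operatorname{cov}(G(X),H(X))|\le\int\|D_yG\|\,\|D_yH\|\,\mu(dy).\tag{3}$$

*Proof.* Extend both sides of (2) bilinearly to complex functions. For $G=e^{i\langle\xi,\cdot\rangle}$ and $H=e^{i\langle\zeta,\cdot\rangle}$,

$$\mathbb E_\tau\, G(X)H(X')=\exp\big(\tau\Psi(\xi+\zeta)+(1-\tau)(\Psi(\xi)+\Psi(\zeta))\big).$$

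Differentiation in $\tau$ multiplies this by

$$\Psi(\xi+\zeta)-\Psi(\xi)-\Psi(\zeta)=\int\big(e^{i\langle\xi,y\rangle}-1\big)\big(e^{i\langle\zeta,y\rangle}-1\big)\,\mu(dy),$$

where we used the Lévy–Khintchine formula. Integrating the derivative over $[0,1]$ proves (2) for exponentials, hence for trigonometric polynomials.

Every bounded Lipschitz function is a pointwise limit of trigonometric polynomials with uniformly bounded suprema and Lipschitz constants: cut it off outside a large cube, extend periodically, and take a Fejér mean. Along such approximations the integrand in (2) is bounded by a constant times $1\wedge|y|^2$, which is $\mu$-integrable. Dominated convergence finishes the proof. ∎

## 3. One bound for both distances

**Proposition 3.** *Let $F\in C_b^2(\mathbb R^d)$, and suppose that $W=F(X)$ has mean $0$ and variance $1$. Put*

$$A(y)=\|D_yF\|,\qquad B(z)=\int\|D_zD_yF\|\,A(y)\,\mu(dy),$$

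$$\varepsilon=2\Big(\int B^2\,d\mu\Big)^{1/2},\qquad \ell=\int A^2\,(1\wedge A)\,d\mu.$$

*Then*

$$d_W(W,Z)\le\varepsilon+4\ell,\qquad d_K(W,Z)\le2\varepsilon+20\ell.$$

*Proof.* Since $F\in C_b^2$, we have $A(y)\le C_F(1\wedge|y|)$ and $\|D_zD_yF\|\le C_F(1\wedge|y|)(1\wedge|z|)$. So all integrals below converge absolutely, and $B(z)=O(1\wedge|z|)$. Also $\ell>0$, because $\int A^2\,d\mu\ge\operatorname{var}W=1$ by (3).

**Step 1: a variance bound.** Let

$$\Gamma=\int D_yF(X)\,D_yF(X')\,\mu(dy).$$

By (2), $\int_0^1\mathbb E_\tau\Gamma\,d\tau=1$. Shifting either $X$ or $X'$ by $z$ changes $\Gamma$ by at most $B(z)$. In particular, $\Gamma$ is a bounded Lipschitz function of $(X,X')$.

The pair $(X,X')=(Y,Y)+(Y',0)+(0,Y'')$ is itself infinitely divisible without Gaussian part. Its jumps are $(z,z)$ with intensity $\tau\mu(dz)$, and $(z,0)$ and $(0,z)$ with intensity $(1-\tau)\mu(dz)$ each. Applying (3) in $\mathbb R^{2d}$ gives

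$$\operatorname{var}_\tau\Gamma\le\big(4\tau+2(1-\tau)\big)\int B^2\,d\mu\le\varepsilon^2.\tag{4}$$

**Step 2: the Stein estimate.** Let $\psi\in C^1$ be bounded with $\|\psi'\|\le1$. Suppose that, for some $M\ge2$,

$$\mathbb E|\psi'(W+u)-\psi'(W)|\le M|u|\qquad\text{for all }u\in\mathbb R.\tag{5}$$

We claim that

$$\big|\mathbb E[W\psi(W)-\psi'(W)]\big|\le\varepsilon+2M\ell.\tag{6}$$

Write $D_y(\psi\circ F)(X)=\psi'(W)D_yF(X)+R_y$, where

$$R_y=\int_0^{D_yF(X)}\big(\psi'(W+u)-\psi'(W)\big)\,du.$$

The left side of (5) is also at most $2$, hence at most $M(1\wedge|u|)$. Since $|D_yF(X)|\le A(y)$ and $A(y)$ is deterministic,

$$\mathbb E|R_y|\le\int_{-A(y)}^{A(y)}M(1\wedge|u|)\,du\le2MA(y)\big(1\wedge A(y)\big).$$

Now apply (2) with $G=\psi\circ F$ and $H=F$, and subtract $\mathbb E\psi'(W)=\mathbb E\psi'(W)\int_0^1\mathbb E_\tau\Gamma\,d\tau$. This gives

$$\mathbb E[W\psi(W)-\psi'(W)]=\int_0^1\operatorname{cov}_\tau(\psi'(W),\Gamma)\,d\tau+\int_0^1\!\!\int\mathbb E_\tau\big[R_y\,D_yF(X')\big]\,\mu(dy)\,d\tau.$$

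In absolute value, the first term is at most $\varepsilon$, by (4) and Cauchy–Schwarz. The second is at most $\int A(y)\,\mathbb E|R_y|\,\mu(dy)\le2M\ell$. This proves (6).

**Step 3: Wasserstein distance.** For 1-Lipschitz $h$, the solution in (B) satisfies (5) with $M=2$. So (6) gives $d_W(W,Z)\le\varepsilon+4\ell$.

**Step 4: Kolmogorov distance.** Put $\Delta=d_K(W,Z)$. Let $h$ be a ramp of width $\delta$ starting at $q$, and let $\psi$ be the solution in (B). Any interval of length $\delta$ contains $W$ with probability at most $\delta+2\Delta$. Therefore

$$\mathbb E|h(W+u)-h(W)|=\frac1\delta\Big|\int_0^u\mathbb P(q<W+r\le q+\delta)\,dr\Big|\le\Big(1+\frac{2\Delta}\delta\Big)|u|.$$

Since $\|\psi\|\le 1$ and $\|\psi'\|\le1$, we also have

$$\mathbb E|(W+u)\psi(W+u)-W\psi(W)|\le(1+\mathbb E|W|)\,|u|\le2|u|.$$

By Stein's equation, (5) holds with $M=3+2\Delta/\delta$.

Each indicator $\mathbf 1_{(-\infty,q]}$ lies between the ramps starting at $q-\delta$ and at $q$. Their Gaussian expectations differ from $\mathbb P(Z\le q)$ by at most $\delta/2$. Applying (6) to both ramps and taking the supremum over $q$ gives

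$$\Delta\le\frac\delta2+\varepsilon+6\ell+\frac{4\ell}{\delta}\,\Delta.$$

Choose $\delta=8\ell$. Then $\Delta\le\varepsilon+10\ell+\Delta/2$, which is the stated bound. ∎

## 4. Proof of Theorem 1

Constants $C$ do not depend on $n$. Rescaling $f$, we may assume $\|f\|,\|f'\|,\|f''\|\le\frac14$. The mean value theorem then gives, for real $y$ and $z$,

$$\|D_yf\|\le1\wedge|y|,\qquad\|D_zD_yf\|\le\min(1,|y|,|z|,|yz|)=(1\wedge|y|)(1\wedge|z|).\tag{7}$$

**Step 1: periodization.** Define

$$a_t(s,x)=1\wedge|xg(t+s)|,\qquad S_n=\sum_{t=1}^na_t,\qquad S=\sum_{t\in\mathbb Z}a_t.$$

Thus $S\ge S_n$, and $S$ bounds the total effect of one jump of $L$ on the whole sequence $(f(X_t))_{t\in\mathbb Z}$.

Let $\lambda_0$ be the restriction of $\lambda$ to the strip $0<s<1$. For $k\in\mathbb Z$ we have $a_t(s+k,x)=a_{t+k}(s,x)$, so $S$ is 1-periodic in $s$. Cutting the $s$-axis into unit intervals gives, for every $t\in\mathbb Z$ and every measurable $\varphi\ge0$,

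$$\int a_t\,\varphi(S)\,d\lambda=\sum_{k\in\mathbb Z}\int a_{t+k}\,\varphi(S)\,d\lambda_0=\int S\,\varphi(S)\,d\lambda_0.\tag{8}$$

Everything will be bounded in terms of

$$m=\int S^2\,d\lambda_0,\qquad\rho_n=\int S^2\Big(1\wedge\frac S{\sqrt n}\Big)\,d\lambda_0.$$

**Step 2: the tail of $S$.** Let $0<s<1$. By (1),

$$S\le\big(1\wedge K|x|s^\gamma\big)+\sum_{t\ge1}\big(1\wedge K|x|t^{-\alpha}\big).$$

Since $\alpha>2/\beta>1$, this yields two bounds:

$$S\le C|x|(1+s^\gamma),\qquad S\le1+\int_0^\infty\big(1\wedge K|x|r^{-\alpha}\big)\,dr=1+C|x|^{1/\alpha}.$$

Now use the tail bound on $\nu$ in (1). Since $\gamma\beta>-1$, the first bound gives

$$\lambda_0(S>u)\le Cu^{-\beta}\int_0^1(1+s^\gamma)^\beta\,ds\le Cu^{-\beta}\qquad(u>0).$$

The second gives $\lambda_0(S>u)\le Cu^{-\alpha\beta}$ for $u\ge2$. Together,

$$\lambda_0(S>u)\le C\min(u^{-\beta},u^{-\alpha\beta})\qquad(u>0).$$

Since $\beta<2<\alpha\beta$, it follows that $m=\int_0^\infty2u\,\lambda_0(S>u)\,du<\infty$. The function $u^2(1\wedge u/\sqrt n)$ has derivative at most $3u(1\wedge u/\sqrt n)$, so in the same way

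$$\rho_n\le\frac C{\sqrt n}\int_0^1u^{2-\beta}\,du+\frac C{\sqrt n}\int_1^{\sqrt n}u^{2-\alpha\beta}\,du+C\int_{\sqrt n}^\infty u^{1-\alpha\beta}\,du\le Cr_n.\tag{9}$$

The middle integral produces the three cases in $r_n$.

**Step 3: the variance.** Apply (3) to the vector $(X_0,X_j)$. By (A), (7) and (8),

$$\sum_{j\in\mathbb Z}|\operatorname{cov}(f(X_0),f(X_j))|\le\sum_{j\in\mathbb Z}\int a_0a_j\,d\lambda=\int a_0S\,d\lambda=m<\infty.$$

By stationarity and dominated convergence,

$$v_n^2=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\operatorname{cov}(f(X_0),f(X_j))\longrightarrow v^2.$$

Suppose now that $v>0$. No $v_k$ can vanish. Otherwise every centred block sum of length $k$ would vanish almost surely, giving $v_{jk}=0$ for all $j$ and hence $v=0$. Thus $c=\max(1,\sup_n v_n^{-1})$ is finite.

**Step 4: the two error terms.** Apply Proposition 3 to $X=(X_1,\dots,X_n)$ and

$$F(w_1,\dots,w_n)=\frac1{v_n\sqrt n}\sum_{t=1}^n\big(f(w_t)-\mathbb Ef(X_1)\big).$$

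By (A), we may regard $A$ and $B$ as functions of $(s,x)$ and integrate against $\lambda$ in place of $\mu$. The origin contributes nothing, since $D_0F=0$. By (7) and (8),

$$A\le\frac{c\,S_n}{\sqrt n},\qquad B\le\frac{c^2}n\sum_{t=1}^na_t\int a_tS\,d\lambda=\frac{c^2m}n\,S_n.$$

Use $S_n^2\le\sum_{t=1}^na_tS$ and apply (8) once more:

$$\ell\le\frac{c^3}n\sum_{t=1}^n\int a_tS\Big(1\wedge\frac S{\sqrt n}\Big)\,d\lambda=c^3\rho_n,$$

$$\varepsilon^2\le\frac{4c^4m^2}{n^2}\sum_{t=1}^n\int a_tS\,d\lambda=\frac{4c^4m^3}n.$$

Proposition 3 now gives

$$\max\big\{d_W(V_n/v_n,Z),\,d_K(V_n/v_n,Z)\big\}\le\frac{4c^2m^{3/2}}{\sqrt n}+20c^3\rho_n.\tag{10}$$

By (9), the right side is at most $Cr_n$. This proves Theorem 1. ∎

**Remark.** Assumption (1) and the condition that $g$ vanishes on $(-\infty,0]$ were used only in Step 2. So (10) holds for any well-defined Lévy moving average without Gaussian part such that $m<\infty$ and $v>0$. In that case $\rho_n\to0$ by dominated convergence, and the central limit theorem follows.
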